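\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs,tikz,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\HH}{\mathcal H}
\newcommand{\VV}{\mathcal V}
\newcommand{\FF}{\mathscr F}
\newcommand{\GG}{\mathscr G}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\wri}{\operatorname{wr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
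\numberwithin{equation}{section}

\begin{document}
\title[A topological model for quantum knot invariants]{A topological model for quantum knot invariants of arbitrary rank and colour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simple Lie algebra and every dominant weight, we show that the Reshetikhin--Turaev invariant of a knot is, up to an explicit normalisation, the graded intersection of two embedded Lagrangians in a configuration space of the punctured plane. Both Lagrangians are products of nested punctured circles, and each intersection point contributes a signed monomial. The same formula holds for all quantum groups of diagonal type, so it also covers the non-semisimple invariants at roots of unity and the Links--Gould invariant. For the $N^{th}$ coloured Jones polynomial of a knot with bridge number $b$, it uses configurations of $(b-1)(N-1)$ points.
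\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Jones polynomial is the first member of a large family of knot invariants that come from representation theory. The construction of Reshetikhin and Turaev \cite{RT} attaches an invariant of oriented knots to each finite dimensional simple module $V$ over a quantum group:
\[
\left(U_q(\g),V\right)\ \longrightarrow\ J_V(L).
\]
The $N$-dimensional module of $U_q(sl(2))$ gives the coloured Jones polynomial $J_N(L,q)$. A \emph{topological model} for such an invariant expresses it as a graded intersection in a configuration space. We give one model which applies to every $\g$ and every $V$.

\subsection*{Coloured Jones polynomials}
The model for the Jones polynomial is due to Lawrence \cite{La1} and Bigelow \cite{Bi1}. Anghel \cite{A1} found a model for all colours. For the closure of a braid with $k$ strands, her theorem writes $J_N(L,q)$ as a pairing of two homology classes in a covering of the configuration space of $k(N-1)$ points in the $2k$-punctured disc. The classes have coefficients in $\mathbb Q(q)$ and are obtained by transporting the algebraic cups and caps through Kohno's isomorphism.

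She later gave explicit versions with $(k-1)(N-1)$ points: a linear combination of classes paired with an immersed Lagrangian \cite{A2}, a state sum of intersections of embedded Lagrangians \cite{A3}, and a single intersection in a symmetric power, where each intersection point contributes a polynomial \cite{A4}. These also give the coloured Alexander invariants of \cite{ADO}. Coloured links are treated by a state sum in \cite{A5}, and a related formula is due to Martel and Willetts \cite{MW}. All of these results concern $sl(2)$.

\subsection*{Higher rank}
Lawrence \cite{La2} and Bigelow \cite{Bi2} treated the vector representation of $sl(N)$. Aganagic \cite{Ag} and Aganagic, LePage and Rap\v c\'ak \cite{ALR} obtain intersection formulas for other Lie algebras and minuscule colours, as Euler characteristics of Floer theories. At the level of braid group representations, the relation between $U_q(\g)$ and configuration spaces is known for all $\g$, by work of Schechtman and Varchenko \cite{SV,Va} and of Bigelow and Martel \cite{BM}; the latter leave the application to knots for future work. For the Links--Gould invariant, determinantal models were found recently as a step towards a topological interpretation \cite{HK,CHKT}. To our knowledge, no explicit Lagrangians for the cups and caps were known for a general highest weight in rank at least two.

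\subsection*{Description of the topological tools}
We work with a quantum group of diagonal type. It is given by simple roots $\alpha_i$, $i\in I$, and a symmetric bicharacter $\chi$ on the group of weights. For $U_q(\g)$ one has $\chi(\mu,\nu)=q^{(\mu,\nu)}$. Let $V=V_\lambda$ be a finite dimensional simple module with highest weight vector $v_\lambda$, and let $\lambda^*$ be the highest weight of $V^*$. There are three ingredients.
\begin{enumerate}
\item A \emph{lowering word} $w=(i_1,\dots,i_m)$. This means that $F_{i_m}\cdots F_{i_1}v_\lambda$ is a non-zero vector of lowest weight.
\item A \emph{configuration space} of particles coloured by $I$, in $\C\setminus\{1,\dots,2n+1\}$. Odd punctures have charge $\lambda$, even punctures have charge $\lambda^*$, and a particle of colour $i$ has charge $-\alpha_i$.
\item A \emph{graded intersection pairing} $\langle\ ,\ \rangle$. Each intersection point determines a braid of charged points. It is counted with a sign and with a factor $\chi(\mu,\nu)^{\pm1}$ for each crossing between charges $\mu$ and $\nu$ (Definition \ref{D:pairing}).
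\end{enumerate}

\subsection*{The specific model}
Fix $0<\epsilon_1<\dots<\epsilon_m<\frac12$. Let $S_{j,k}$ be the circle with diameter $[j-\epsilon_k,j+1]$, with the puncture $j+1$ removed. It goes around the puncture $j$. Define
\begin{equation}\label{E:FG}
\FF_n^w=\prod_{j=1}^n\prod_{k=1}^m S_{2j-1,k},\qquad
\GG_n^w=\prod_{j=1}^n\prod_{k=1}^m S_{2j,k}.
\end{equation}
The circle $S_{2j-1,k}$ is oriented clockwise and carries one particle, of colour $i_k$. The circle $S_{2j,k}$ is oriented anticlockwise and carries one particle, of colour $i_{m+1-k}$. The leftmost points of the circles serve as base points. Both products are properly embedded Lagrangian balls in the configuration space of $nm$ particles.

\begin{center}
\begin{tikzpicture}[scale=1.7]
\foreach \r in {0.6,0.7}{
 \foreach \t in {2,4}{\draw[thick,red!70!black] (\t-\r,0) circle (\r);}
 \foreach \t in {3,5}{\draw[thick,dashed,green!45!black] (\t-\r,0) circle (\r);}
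}
\foreach \t in {1,...,5}{\fill (\t,0) circle (1.1pt); \node[right] at (\t,0) {$\t$};}
\node at (2.9,-1) {$\FF^w_2$ (solid) and $\GG^w_2$ (dashed), for $m=2$};
\end{tikzpicture}
\end{center}

Let $\beta\in B_{2n+1}$ be a braid which preserves the parity of the positions. Join the positions $(1,2),\dots,(2n-1,2n)$ by cups at the bottom, and $(2,3),\dots,(2n,2n+1)$ by caps at the top. This gives a tangle $T(\beta)$ with two free ends. We orient its odd strands upwards and its even strands downwards, and denote its writhe by $\wri(\beta)$. A knot with bridge number $b$ is the closure of such a tangle with $n=b-1$.

We normalise $J_V$ to be $1$ on the unknot. Our main result is as follows.

\begin{theorem}[Topological model for arbitrary rank and colour]\label{T:main}
Let $V=V_\lambda$ be a finite dimensional simple module over a quantum group of diagonal type, and let $w$ be a lowering word for $V$. If the oriented knot $L$ is the closure of $T(\beta)$, with $\beta\in B_{2n+1}$, then
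\[
J_V(L)=\Theta^{-\wri(\beta)/2}\ \frac{\langle\beta\FF_n^w,\GG_n^w\rangle}{\langle\FF_n^w,\GG_n^w\rangle}.
\]
Here $\wri(\beta)$ is even and $\Theta=\chi(\lambda,\lambda)\chi(\lambda^*,\lambda^*)\prod_k\chi(\alpha_{i_k},\alpha_{i_k})$. The denominator equals $\kappa_w^{\,n}$, where $\kappa_w\neq0$ is the constant defined in \eqref{E:kappa}.
\end{theorem}

For a root $\alpha$ of $\g$, put $q_\alpha=q^{(\alpha,\alpha)/2}$ and $[a]_\alpha=(q_\alpha^a-q_\alpha^{-a})/(q_\alpha-q_\alpha^{-1})$.

\begin{corollary}[Simple Lie algebras]\label{C:g}
Let $\g$ be a simple Lie algebra, $\lambda$ a dominant integral weight and $a_\alpha=(\lambda,\alpha^\vee)$. A reduced expression of the longest element of the Weyl group gives a lowering word $w$ of length $\sum_{\alpha>0}a_\alpha$, and
\[
J_{V_\lambda}(L)=\frac{q^{-(\lambda,\lambda+2\rho)\wri(\beta)}}
{\prod_{\alpha>0}\left((q_\alpha^{-1}-q_\alpha)^{a_\alpha}\,([a_\alpha]_\alpha!)^2\right)^n}\
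\langle\beta\FF_n^w,\GG_n^w\rangle .
\]
In particular, with $N-1$ circles of a single colour in each family,
\[
J_N(L,q)=\frac{q^{-(N^2-1)\wri(\beta)/2}}{\left((q^{-1}-q)^{N-1}([N-1]!)^2\right)^n}\ \langle\beta\FF_n^w,\GG_n^w\rangle .
\]
\end{corollary}

Theorem \ref{T:main} also applies to unrolled quantum groups at roots of unity and to quantum superalgebras (Example \ref{Ex}). For instance, it gives the Links--Gould invariant of a knot with bridge number $b$ from configurations of $3(b-1)$ particles. Section \ref{S:links} contains a version with non-specialised coefficients and an extension to coloured links.

\subsection*{Strategy}
We call each nested family of circles a \emph{bouquet}. It surrounds one puncture, its \emph{centre}, and ends at another, its \emph{tip}. Products of arcs which stay away from all punctures represent vectors in tensor products of simple modules. Bouquets are not of this kind, and the proof consists in removing their tips.

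In Step I we show that a bouquet pairs like an invariant vector of $V\otimes V^*$ with every diagram of arcs that avoids both of its punctures. In Step II we deduce that, inside a larger diagram, a bouquet can be replaced by this vector as long as the other Lagrangian does not end at its centre. Initially this condition holds for only one bouquet. But replacing a bouquet frees its tip, which is the centre of the next bouquet along the knot. In Step III we follow the knot and replace all the bouquets in turn. Steps IV and V identify the result with $J_V(L)$ and compute the normalisation.

\subsection*{Comparison with the earlier models}
Theorem \ref{T:main} extends the main theorem of \cite{A1} from $sl(2)$ to all quantum groups of diagonal type, and replaces each of the two homology classes by one explicit embedded Lagrangian. For $sl(2)$, unlike the models in \cite{A2,A3,A4}, it is a single intersection of embedded submanifolds inside the configuration space. Its size is governed by the bridge number rather than the braid index. For example, $N-1$ particles suffice for all two-bridge knots, whose braid indices are unbounded. The price is the factor $\kappa_w^{\,n}$, whereas the formulas in \cite{A2,A4} need only a monomial correction.

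The identification of braid group representations in Section \ref{S:ident} is known in substance. The idea of letting $F_i$ add an arc and $E_i$ take a boundary goes back to \cite{FW,SV}, and is developed in \cite{Va,Ma,BM}. We include a direct proof, which fixes our conventions and works for every $\chi$. Pairings between homologies relative to complementary parts of the boundary are studied in \cite{AP}. What is new here is the pair \eqref{E:FG} and the argument of Section \ref{S:model}.

\subsection*{Questions}
In rank one, the same pair of Lagrangians computes the invariants of all coloured links. In higher rank this is false (Remark \ref{R:fail}), and we have to replace one bouquet on each additional component by a linear combination. We do not know whether another pair of Lagrangians avoids this. We also do not know whether the factor $\kappa_w^{\,n}$ can be removed geometrically.

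\subsection*{Structure of the paper}
Section \ref{S:rep} introduces the modules and the invariants. Section \ref{S:conf} defines the local system and the diagrams of arcs, and Section \ref{S:pair} their intersection pairing. Section \ref{S:ident} identifies diagrams without tips with tensor products of simple modules. The model is proved in Section \ref{S:model} and extended in Section \ref{S:links}.

\section{Representation theory of quantum groups of diagonal type}\label{S:rep}

\subsection{Modules}
Fix a field $\kk$, an abelian group $\Lambda$, a finite family of $\Z$-linearly independent elements $\alpha_i\in\Lambda$, $i\in I$, and a symmetric bicharacter $\chi:\Lambda\times\Lambda\to\kk^\times$. We refer to these data as a \emph{quantum group of diagonal type}, of rank $|I|$.

\begin{definition}
A \emph{module} is a $\Lambda$-graded vector space with operators $E_i,F_i$ of degrees $\alpha_i,-\alpha_i$ such that
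\begin{equation}\label{E:rel}
E_iF_j-F_jE_i=\delta_{ij}(K_i-K_i^{-1}),\qquad\text{where } K_ix=\chi(\alpha_i,\wt x)\,x .
\end{equation}
Morphisms preserve the grading and commute with all $E_i,F_i$. On a tensor product the operators act by
\begin{equation}\label{E:cop}
\Delta E_i=E_i\otimes K_i^{-1}+1\otimes E_i,\qquad \Delta F_i=F_i\otimes1+K_i\otimes F_i .
\end{equation}
\end{definition}

We only use simple modules and their tensor products, so there is no need to impose Serre relations. The dual of a finite dimensional module $M$ is defined by the antipode $S(E_i)=-E_iK_i$, $S(F_i)=-K_i^{-1}F_i$. The usual maps
\[
\coev:\kk\to M\otimes M^*,\qquad \ev:M^*\otimes M\to\kk
\]
are then morphisms.

For $\lambda\in\Lambda$, let $V_\lambda$ be the unique simple module generated by a vector $v_\lambda$ of weight $\lambda$ which is killed by all $E_i$. For a word $u=(i_1,\dots,i_r)$ in $I$, put $F_u=F_{i_r}\cdots F_{i_1}$, and let $u^{\op}$ be the reversed word. The vectors $F_uv_\lambda$ span $V_\lambda$. Hence the weight $\lambda$ has multiplicity one, and every endomorphism of $V_\lambda$ is a scalar.

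Suppose that $V=V_\lambda$ is finite dimensional. Then $V^*$ is simple and has a maximal weight $\lambda^*$, and we fix an isomorphism $V^*\cong V_{\lambda^*}$. It follows that $-\lambda^*$ is the lowest weight of $V$ and has multiplicity one. Also, $\lambda^{**}=\lambda$.

\begin{definition}
A word $w=(i_1,\dots,i_m)$ is a \emph{lowering word} for $V$ if $F_wv_\lambda$ is a non-zero vector of weight $-\lambda^*$. We define $\kappa_w\in\kk$ by
\begin{equation}\label{E:kappa}
E_{i_1}\cdots E_{i_m}F_{i_m}\cdots F_{i_1}v_\lambda=(-1)^m\kappa_w\,v_\lambda .
\end{equation}
\end{definition}

Lowering words exist because the $F_uv_\lambda$ span $V$. If $w$ is one, then $w^{\op}$ is a lowering word for $V^*$. Indeed, by the formula for $S(F_i)$, the scalar $(F_{w^{\op}}v_{\lambda^*})(v_\lambda)$ is a non-zero multiple of $v_{\lambda^*}(F_wv_\lambda)$.

\subsection{Braiding}
Let $\mathscr C$ be the category of finite tensor products of finite dimensional modules $V_\lambda$.

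\begin{lemma}\label{L:gen}
A morphism defined on $M\otimes V_\mu$ is determined by its restriction to $M\otimes v_\mu$.
\end{lemma}
\begin{proof}
By \eqref{E:cop}, $K_ix\otimes F_iy=F_i(x\otimes y)-F_ix\otimes y$. Induction on the length of $u$ shows that $M\otimes F_uv_\mu$ lies in the submodule generated by $M\otimes v_\mu$.
\end{proof}

\begin{proposition}\label{P:braiding}
The category $\mathscr C$ has a unique braiding $c$ such that
\begin{equation}\label{E:R}
c_{M,V_\mu}(x\otimes v_\mu)=\chi(\wt x,\mu)\ v_\mu\otimes x .
\end{equation}
\end{proposition}

Uniqueness follows from Lemma \ref{L:gen} and the hexagon axiom. In the examples below, $c$ is the usual braiding. Indeed, the universal $R$-matrix is the product of a Cartan factor and a sum $1+\sum(\text{lowering})\otimes(\text{raising})$, which gives \eqref{E:R}. Existence for arbitrary $\chi$ is proved at the end of Section \ref{S:ident}.

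\begin{example}\label{Ex}
(a) \emph{Simple Lie algebras.} Let $\Lambda$ be the weight lattice of $\g$ and $\chi(\mu,\nu)=q^{(\mu,\nu)}$, over $\kk=\mathbb Q(q^{1/D})$ for a suitable integer $D$. If $e_i,f_i,K_i$ are the generators of $U_q(\g)$ in the conventions of \cite{Ja}, then
\[
E_i=(q_{\alpha_i}-q_{\alpha_i}^{-1})K_i^{-1}e_i,\qquad F_i=f_iK_i
\]
satisfy \eqref{E:rel} and \eqref{E:cop}. The $V_\lambda$ are the usual simple modules, and the $R$-matrix is constructed in \cite[Chapter 7]{Ja}.

(b) \emph{Roots of unity.} Take $\Lambda=\mathfrak h^*$ and $\chi(\mu,\nu)=e^{2\pi\sqrt{-1}(\mu,\nu)/\ell}$. The same change of generators applies to the unrolled quantum groups of \cite{GP}. For $sl(2)$, $\ell=2N$ and generic $\lambda$, the module $V_\lambda$ has dimension $N$ and gives the $N^{th}$ coloured Alexander invariant \cite{ADO}.

(c) \emph{Superalgebras} \cite{KT}. Let the elements of $\Lambda$ be weights together with a parity, and let $\chi(\mu,\nu)=(-1)^{|\mu||\nu|}q^{(\mu,\nu)}$. Change the generators as in (a), and compose each odd $E_i$ with the parity operator. The supercommutators and Koszul signs then become \eqref{E:rel} and \eqref{E:cop}. The four-dimensional typical module of $U_q(sl(2|1))$ gives the Links--Gould invariant \cite{LG}. If $\alpha_1$ is even and $\alpha_2$ is odd, it has the lowering word $(2,1,2)$.
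\end{example}

\subsection{The invariant $J_V(L)$}
Braids are read from bottom to top, and $\sigma_j$ is the anticlockwise half twist. A braid acts on tensor products through $\sigma_j\mapsto\id\otimes\, c\otimes\id$, and we denote this action by $\varphi$. For a parity-preserving $\beta\in B_{2n+1}$, define $\tau_V(\beta)\in\kk$ by
\begin{equation}\label{E:tau}
(\id_V\otimes\ev^{\otimes n})\circ\varphi(\beta)\circ(\coev^{\otimes n}\otimes\id_V)=\tau_V(\beta)\id_V .
\end{equation}
This is the value of the Reshetikhin--Turaev functor on $T(\beta)$.

All cups and caps of $T(\beta)$ are oriented from right to left. When $T(\beta)$ is connected, it is therefore a normal long knot diagram in the sense of Kashaev \cite{Ka}, and its writhe is even. Put $\Theta=\tau_V(\sigma_1^{-2})$, where $\sigma_1^{-2}\in B_3$ gives a diagram of the unknot with writhe $2$. We use the following form of the invariance theorem, which needs no ribbon structure.

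\begin{theorem}[{\cite{RT}, \cite[Theorem 1]{Ka}}]\label{T:RT}
If the closure of $T(\beta)$ is a knot $L$, then
\[
J_V(L):=\Theta^{-\wri(\beta)/2}\,\tau_V(\beta)
\]
depends only on the oriented knot $L$.
\end{theorem}

In a ribbon category $\Theta$ is the square of the twist of $V$, and $J_V$ is the usual invariant of $0$-framed knots, normalised to be $1$ on the unknot.

\begin{lemma}\label{L:bridge}
An oriented link with a $b$-bridge presentation is the closure of $T(\beta)$ for some parity-preserving $\beta\in B_{2b-1}$. The open component of $T(\beta)$ can be prescribed.
\end{lemma}
\begin{proof}
View $S^3$ minus its poles as $(\C\cup\{\infty\})\times\R$, with the $b$ minima below the $b$ maxima. On the prescribed component, choose an arc which descends from a maximum to a minimum. Drag its ends to the poles and straighten it to $\{\infty\}\times\R$ by a level-preserving isotopy. What remains in $\C\times\R$ is a tangle with two ends and with $b-1$ minima below $b-1$ maxima. Level-preserving isotopies put the minima and maxima in the required positions, with the required orientations. The part between them is $\beta$.
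\end{proof}

\section{Configuration spaces and diagrams}\label{S:conf}

\subsection{Local system}
Let $P=\{p_1<\dots<p_r\}\subset\R$ be a set of punctures in $\C$, with charges $\lambda_1,\dots,\lambda_r\in\Lambda$. A particle of colour $i\in I$ has charge $-\alpha_i$. A configuration of particles and punctures is \emph{generic} if its points have pairwise distinct real parts.

\begin{definition}
Let $\pi=(z_a(t))_a$ be a path of configurations of distinct points with charges $\mu_a$, whose two ends are generic. The punctures are counted among the points. Let $n_{ab}$ be the algebraic number of times that $z_a-z_b$ crosses the imaginary axis, counted positively in the anticlockwise direction around $0$. We put
\[
\Phi(\pi)=\prod_{a<b}\chi(\mu_a,\mu_b)^{n_{ab}}.
\]
\end{definition}

The function $\Phi$ is multiplicative under concatenation and invariant under homotopies which fix the ends. Complex conjugation and reversal of the path both invert it. We will often use the following case. Let a particle of colour $i$ travel from left to right past points of total charge $\mu$. Then
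\begin{equation}\label{E:pass}
\Phi=\chi(\alpha_i,\mu)\ \text{ if it passes above them},\qquad
\Phi=\chi(\alpha_i,\mu)^{-1}\ \text{ if it passes below}.
\end{equation}

Fix the number of particles of each colour. Let $\Conf$ be the space of their configurations in $\C\setminus P$, where particles of the same colour are not distinguished. It carries the product symplectic form. Let $\mathcal L$ be the rank one local system on $\Conf$ whose monodromy is $\Phi$ times the sign of the permutation of the particles.

For the $N$-dimensional module of $U_q(sl(2))$, a loop around a puncture has monodromy $q^{-2(N-1)}$ and an exchange of two particles has monodromy $-q^2$. Up to the orientation of the plane, this is the specialised Lawrence local system used in \cite{A1}.

\subsection{Diagrams}
We call $\{\Imag z\le-1\}$ the \emph{floor} and $\{\Imag z\ge1\}$ the \emph{ceiling}.

\begin{definition}
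A \emph{diagram} $X$ is a finite family of oriented smooth arcs $[0,1]\to\{\Imag z<1\}$, each with a colour in $I$ and a marked interior point, such that:
\begin{itemize}
\item each end of an arc lies in the floor or at a puncture, and the interiors avoid the punctures;
\item away from the punctures, the arcs are embedded and pairwise disjoint;
\item the marked points and the punctures form a generic configuration.
\end{itemize}
A puncture at which some arc ends is a \emph{tip} of $X$. The weight $\wt X$ is the total charge of the punctures and the marked points. The diagram with no arcs is denoted by $\varnothing$.
\end{definition}

Placing one particle in the interior of each arc gives an embedded Lagrangian ball in $\Conf$. The marked points are its base point.

\begin{definition}
For $T\subseteq P$, let $\HH(T)$ be the vector space spanned by the diagrams whose tips lie in $T$, modulo the following relations.
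\begin{enumerate}
\item[(M1)] Let $X_t$ be an isotopy of diagrams with fixed tips, during which the marked points may slide along the arcs and need not stay generic. If $\pi$ is the path of the marked points, then $X_0=\Phi(\pi)X_1$.
\item[(M2)] Let an arc of $X$ be cut in two by deleting a short subarc in the interior of the floor. Let $X'$ and $X''$ be obtained by keeping one or the other piece, with a marked point on it. Then $X=\Phi(\pi')X'+\Phi(\pi'')X''$, where $\pi'$ and $\pi''$ slide the old marked point along the arc to the new ones.
\item[(M3)] Reversing an arc multiplies $X$ by $-1$. If an arc is contained in the floor, then $X=0$.
\end{enumerate}
We write $\HH_0$ for $\HH(T)$ when $T$ is empty.
\end{definition}

We identify punctured planes with the same sequence of charges by horizontal isotopies $x+\sqrt{-1}y\mapsto f_t(x)+\sqrt{-1}y$. These have $\Phi=1$. Placing two diagrams, with their punctures, on the two sides of a vertical line gives a diagram $X_1\sqcup X_2$. This operation respects the relations.

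Let $F_iX$ be obtained from $X$ by adding an \emph{arch} of colour $i$. The arch starts on the line $\Imag z=-1$ to the left of $X\cup P$, rises vertically, passes over $X\cup P$, and descends to this line on the right. Its marked point is on its left leg. By (M1) the size of the arch is irrelevant, so $F_i$ is an operator on $\HH(T)$. In the plane with one puncture, we put $A_u=F_u\varnothing$. This is a family of nested arches.

\begin{lemma}\label{L:split}
\begin{enumerate}
\item Given a vertical line $\ell$ which avoids $P$, the space $\HH(T)$ is spanned by diagrams $X_1\sqcup X_2$ which are split by $\ell$.
\item The space $\HH_0$ is spanned by the diagrams $A_{u_1}\sqcup\dots\sqcup A_{u_r}$.
\item One has
\begin{equation}\label{E:Fsplit}
F_i(X_1\sqcup X_2)=F_iX_1\sqcup X_2+\chi(\alpha_i,\wt X_1)\ X_1\sqcup F_iX_2 .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Make the diagram transverse to $\ell$. Push the strands which cross $\ell$ down along $\ell$ into the floor, and cut them there by (M2).

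(2) By (1) we may assume that there is one puncture. Make the diagram transverse to the vertical ray above it. Push the diagram downwards, holding back only a short segment around each of its intersection points with this ray. The part above the floor now consists of nested arches around the puncture. Cut at the feet of all these arches. By (M3), only the terms in which every arc is an arch survive. Each of them is a multiple of some $A_u$, by (M1) and (M3).

(3) Apply the procedure of (1) to the new arch. To reach the right-hand piece, its marked point passes above $X_1$. By \eqref{E:pass}, this gives the factor $\chi(\alpha_i,\wt X_1)$.
\end{proof}

\subsection{Braid group action}
Represent $\beta\in B_r$ by an isotopy $h_t$ of $\C$ which starts at the identity, preserves the floor and the ceiling, and is the identity for $|\operatorname{Re}z|$ large. For a diagram $X$ with marked points $\mathbf x$, put
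\begin{equation}\label{E:action}
\beta X=\Phi\big(t\mapsto h_t(\mathbf x\cup P)\big)\cdot h_1(X).
\end{equation}
The charges and the tips move with the punctures. Here and below, we slide the marked points slightly when this is needed for genericity.

If $\pi$ is a path from a configuration $\mathbf a$ to a configuration $\mathbf b$, the square $(s,t)\mapsto h_t(\pi(s))$ shows that
\begin{equation}\label{E:square}
\Phi(t\mapsto h_t\mathbf a)\,\Phi(h_1\pi)=\Phi(\pi)\,\Phi(t\mapsto h_t\mathbf b).
\end{equation}
Hence \eqref{E:action} respects (M1)--(M3). By isotopy extension, two isotopies which represent the same braid differ, up to homotopy, by an isotopy that fixes the punctures. Such an isotopy acts trivially by (M1). We obtain maps $\beta:\HH(T)\to\HH(\beta T)$, compatible with the composition of braids.

We may choose $h_t$ with compact support in the strip $|\Imag z|<1$, and then choose an arch outside this support. Therefore $\beta$ commutes with every $F_i$.

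\section{Graded intersection pairing}\label{S:pair}

\subsection{Definition and properties}
Let $X$ and $Y$ be diagrams in the same punctured plane, with no common tip. Let $\bar Y$ be the image of $Y$ under complex conjugation. The ends of $X$ do not lie on $\bar Y$, and the ends of $\bar Y$ do not lie on $X$. So, after a small isotopy, $X$ and $\bar Y$ meet transversely in finitely many points.

\begin{definition}\label{D:pairing}
An \emph{intersection configuration} is a point $\mathbf z$ of $\Conf$ which lies on the Lagrangians of both $X$ and $\bar Y$. In other words, $\mathbf z$ has exactly one point on each arc of $X$ and on each arc of $\bar Y$, and the two arcs through each of its points have the same colour.

Let $\varepsilon(\mathbf z)$ be the product of the planar intersection signs at these points, with the tangent to $X$ taken first. Let $\pi_{\mathbf z}$ be the path which goes along $X$ from its marked points to $\mathbf z$, and then along $\bar Y$ to the marked points of $\bar Y$. We define
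\[
(X,Y)=\langle X,\bar Y\rangle=\sum_{\mathbf z}\varepsilon(\mathbf z)\,\Phi(\pi_{\mathbf z}).
\]
\end{definition}

Diagrams of different weights pair to zero, and $(\varnothing,\varnothing)=1$.

\begin{proposition}\label{P:pairing}
For disjoint $T,T'\subseteq P$, this defines a bilinear map $\HH(T)\times\HH(T')\to\kk$ with the following properties.
\begin{enumerate}
\item $(X,Y)=(Y,X)$.
\item $(X_1\sqcup X_2,Y_1\sqcup Y_2)=(X_1,Y_1)(X_2,Y_2)$ for diagrams split by the same line.
\item $(\beta X,Y)=(X,\beta^\dagger Y)$, where $\beta^\dagger$ is the braid word $\beta$ read backwards.
\end{enumerate}
\end{proposition}
\begin{proof}
Conjugation matches the intersection configurations of $X,\bar Y$ with those of $Y,\bar X$. The path $\pi_{\mathbf z}$ is both conjugated and reversed, so $\Phi$ is unchanged. Each planar sign changes once under conjugation and once when the two arcs are exchanged. This proves (1), and it remains to check the relations in the first variable.

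Relations (M2) and (M3) are respected because $\bar Y$ avoids the floor. For (M1), take a generic isotopy. The ends of each family never meet the other family, and the arcs within a family are disjoint. So the intersection points move continuously, except at finitely many simple tangencies. At a tangency between arcs $\gamma$ and $\delta$, two points of opposite signs appear or disappear. An intersection configuration contains at most one of them. Exchanging one for the other changes $\pi_{\mathbf z}$ by moving one particle around a small bigon, which contains no other particle and no puncture. The corresponding terms therefore cancel. The other terms change as prescribed by (M1), by homotopy invariance of $\Phi$.

For (2), an intersection configuration is a pair of intersection configurations, one on each side. Points on different sides have $n_{ab}=0$.

For (3), note that $\beta^\dagger$ is represented by the isotopy $h_{1-t}h_1^{-1}$ conjugated by $z\mapsto\bar z$. If $\bar{\mathbf y}$ denotes the marked points of $\bar Y$ together with the punctures, the mirror image of $\beta^\dagger Y$ is thus $\Phi(t\mapsto h_th_1^{-1}\bar{\mathbf y})\cdot h_1^{-1}(\bar Y)$. The map $h_1$ matches the intersection configurations of $X,h_1^{-1}\bar Y$ with those of $h_1X,\bar Y$, and preserves signs. Equation \eqref{E:square}, applied to $\pi_{\mathbf z}$, shows that corresponding terms agree.
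\end{proof}

\subsection{Homological meaning}
Remove small open discs around the punctures $1,\dots,2n+1$, and let $C$ be the configuration space of $M=nm$ coloured particles in the resulting surface. Its boundary is $\partial_{\rm ev}\cup\partial_{\rm odd}$, according to whether a particle lies on a circle around an even or an odd puncture. The two Lagrangians define classes
\[
[\beta\FF_n^w]\in H_M(C,\partial_{\rm ev};\mathcal L),\qquad
[\GG_n^w]\in H_M(C,\partial_{\rm odd};\mathcal L^\vee).
\]
Their intersection sign at $\mathbf z$ is $(-1)^{M(M-1)/2}\varepsilon(\mathbf z)$ times the sign of the permutation by which $\mathbf z$ matches the arcs. The last factor cancels against the sign in the monodromy of $\mathcal L$. So, with a suitable orientation of $\GG_n^w$, the sum $\langle\beta\FF_n^w,\GG_n^w\rangle$ is the twisted intersection number of these two classes. The proofs below use only Definition \ref{D:pairing}.

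\section{Identifications between quantum and homological representations}\label{S:ident}

Let $\VV(\lambda_1,\dots,\lambda_r)$ be the quotient of $\HH_0$ by the radical of the symmetric form $(\ ,\ )$. It is graded by the weight.

\subsection{The module structure}
Call a diagram without tips \emph{tidy} if its arcs meet the floor only at their ends, and are vertical there. Tidy diagrams span $\HH_0$ by Lemma \ref{L:split}.

Let $e$ be an end of an arc $\gamma$ of a tidy diagram $X$. Put $s(e)=1$ if $e$ is the terminal end of $\gamma$, and $s(e)=-1$ otherwise. Let $\pi_e$ be the path in which the marked point of $\gamma$ slides to $e$ and then travels along the line $\Imag z=-1$ to the far right. Define
\[
E_iX=\sum_{\gamma\text{ of colour }i}\ \ \sum_{e\text{ end of }\gamma}s(e)\,\Phi(\pi_e)\ (X\setminus\gamma).
\]

\begin{lemma}\label{L:adj}
For $X$ tidy and $Y\in\HH_0$,
\begin{equation}\label{E:adj}
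(X,F_iY)=(K_iE_iX,Y).
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $Y$ is a diagram. Choose the arch of $F_iY$ so wide and so high that its mirror image $\delta$ meets $X$ exactly once near each end $e$, and nowhere else. Since $\delta$ runs from left to right, the sign of this point is $s(e)$. We may also assume that $\delta$ passes below the marked points of $X$, and below the subarcs which join them to the points of $X\cap\bar Y$.

An intersection configuration then consists of the point near an end $e$ of an arc $\gamma$ of colour $i$, together with an intersection configuration $\mathbf z$ of $X\setminus\gamma$ and $\bar Y$. By the choice of $\delta$, its path is homotopic to the following one. First the particle on $\gamma$ moves towards $e$ and then along $\delta$ to the far left. After that, the other particles follow $\pi_{\mathbf z}$.

The path $\pi_e$ is homotopic to the first part followed by a passage from left to right below all the other points. By \eqref{E:pass}, the first part contributes $\chi(\alpha_i,\wt(X\setminus\gamma))\Phi(\pi_e)$. The second contributes $\Phi(\pi_{\mathbf z})$. Summing over $e$ and $\mathbf z$ gives \eqref{E:adj}.
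\end{proof}

It follows from \eqref{E:adj} that $E_i$ and $F_i$ induce operators on $\VV(\lambda_1,\dots,\lambda_r)$, and that $K_iE_i$ is adjoint to $F_i$.

\begin{proposition}\label{P:ident}
These operators make $\VV(\lambda_1,\dots,\lambda_r)$ a module, and there is an isomorphism
\[
V_{\lambda_1}\otimes\dots\otimes V_{\lambda_r}\cong\VV(\lambda_1,\dots,\lambda_r),\qquad
F_{u_1}v_{\lambda_1}\otimes\dots\otimes F_{u_r}v_{\lambda_r}\mapsto A_{u_1}\sqcup\dots\sqcup A_{u_r}.
\]
Under it, $(\ ,\ )$ is a tensor product of non-degenerate forms with $(v_{\lambda_j},v_{\lambda_j})=1$.
\end{proposition}
\begin{proof}
Let $X$ be tidy. In $E_iF_jX$, the ends of the arcs of $X$ contribute $F_jE_iX$, because the marked point of the arch stays to the left of everything else. The ends of the arch contribute only if $i=j$. For its terminal end the particle passes above all the other points, and for its initial end it passes below them. By \eqref{E:pass}, they contribute $(K_i-K_i^{-1})X$. This proves \eqref{E:rel}.

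Let $r=1$. The module $\VV(\lambda)$ is generated by the non-zero vector $\varnothing$, which has weight $\lambda$ and is killed by all $E_i$. If $x\neq0$ is homogeneous, then $(x,F_u\varnothing)\neq0$ for some $u$. By \eqref{E:adj}, a product of operators $E_i$ sends $x$ to a non-zero multiple of $\varnothing$. So $\VV(\lambda)$ is simple, and it is $V_\lambda$.

For general $r$, Lemma \ref{L:split}(2) and Proposition \ref{P:pairing}(2) show that $\sqcup$ induces a surjective map $\bigotimes_j\VV(\lambda_j)\to\VV(\lambda_1,\dots,\lambda_r)$ which preserves the forms. It is injective because a tensor product of non-degenerate forms is non-degenerate. It commutes with $F_i$ by \eqref{E:Fsplit}. It commutes with $E_i$ because, in $X_1\sqcup X_2$, a particle leaving from an end of $X_1$ passes below $X_2$. This gives the factor $K_i^{-1}$ in \eqref{E:cop}.
\end{proof}

\subsection{The braid group action}
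\begin{proposition}\label{P:action}
The action \eqref{E:action} descends to the spaces $\VV$. For finite dimensional $V_{\lambda_j}$, it corresponds to $\varphi$ under the isomorphism of Proposition \ref{P:ident}.
\end{proposition}

\begin{proof}[Proof of Propositions \ref{P:action} and \ref{P:braiding}]
Braids preserve the radical by Proposition \ref{P:pairing}(3). They preserve weights and commute with $F_i$. Since $\beta^\dagger$ commutes with $F_i$, its adjoint $\beta$ commutes with $K_iE_i$. So braids act by morphisms. The generator $\sigma_j$ can be represented by an isotopy supported in a vertical band around $p_j$ and $p_{j+1}$. Hence it acts only on the corresponding two tensor factors.

For objects $M,N$ of $\mathscr C$, let $c_{M,N}$ be the action of the positive braid which exchanges the two blocks of punctures. These isomorphisms satisfy the hexagon axioms, which are identities between braids.

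Let $N=V_\mu$, so that $x\otimes v_\mu$ is a combination of diagrams $X\sqcup\varnothing$. Represent the braid by carrying the last puncture over the top of $X$ to its left, while $X$ stays fixed, and then applying a horizontal isotopy. The puncture crosses once anticlockwise with each other point. So the image is $\chi(\wt X,\mu)\,\varnothing\sqcup X$, which is \eqref{E:R}.

It remains to prove naturality. Let $f:M\to M'$ be a morphism. By \eqref{E:R}, the morphisms $c_{M',V_\mu}(f\otimes\id)$ and $(\id\otimes f)c_{M,V_\mu}$ agree on $M\otimes v_\mu$. They are equal by Lemma \ref{L:gen}. By the hexagon axiom, $c_{M,N}$ is natural in $M$ for every $N$. The adjoint of a morphism is a morphism, and the adjoint of $c_{M,N}$ is $c_{N,M}$ by Proposition \ref{P:pairing}(3). Taking adjoints gives naturality in $N$. Thus $c$ is a braiding which satisfies \eqref{E:R}, and both propositions follow.
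\end{proof}

\section{Homological model for the quantum invariants}\label{S:model}

Fix a finite dimensional $V=V_\lambda$ and a lowering word $w=(i_1,\dots,i_m)$.

\begin{definition}[Bouquet]
Consider the plane with punctures $p$ and $p'=p+1$, of charges $\lambda$ and $\lambda^*$. The \emph{bouquet} $C_w$ is the diagram whose $k^{th}$ arc is the circle with diameter $[p-\epsilon_k,p']$, traversed clockwise from $p'$ to $p'$. This arc has colour $i_k$ and is marked at $p-\epsilon_k$. We call $p$ the \emph{centre} of $C_w$. Its tip is $p'$.
\end{definition}

In the same way, $V^*$ and $w^{\op}$ give a bouquet $C_{w^{\op}}$, with charges $\lambda^*$ and $\lambda$. The Lagrangians \eqref{E:FG} are
\[
\FF_n^w=\underbrace{C_w\sqcup\dots\sqcup C_w}_{n}\sqcup\,\varnothing,\qquad
\GG_n^w=\bar G,\quad\text{where } G=\varnothing\sqcup\underbrace{C_{w^{\op}}\sqcup\dots\sqcup C_{w^{\op}}}_{n}.
\]
If $\beta$ preserves parity, the tips of $\beta\FF_n^w$ are even and those of $G$ are odd. So $\langle\beta\FF_n^w,\GG_n^w\rangle=(\beta\FF_n^w,G)$ is defined.

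\begin{theorem}\label{T:model}
One has $\kappa_w\neq0$. If $\beta\in B_{2n+1}$ preserves parity and $T(\beta)$ is connected, then
\[
\langle\beta\FF_n^w,\GG_n^w\rangle=\kappa_w^{\,n}\ \tau_V(\beta).
\]
\end{theorem}

We prove this in five steps, and deduce Theorem \ref{T:main} at the end.

\subsection{(Step I)-Bouquets and invariant vectors}
The component of $\coev(1)$ in $V_\lambda\otimes v_{\lambda^*}$ is $y\otimes v_{\lambda^*}$, where $y$ is a non-zero vector of lowest weight. So there is a unique $a\in\kk^\times$ such that
\begin{equation}\label{E:zeta}
\zeta_w:=a\coev(1)=F_wv_\lambda\otimes v_{\lambda^*}+(\text{terms whose second factor has weight}\neq\lambda^*).
\end{equation}
This vector is killed by all $E_i$ and $F_i$. By Proposition \ref{P:ident}, we can choose $Z_w\in\HH_0$ which represents it.

\begin{lemma}\label{L:key}
For every $Y\in\HH_0$, one has $(C_w,Y)=(Z_w,Y)$.
\end{lemma}
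\begin{proof}
Put $\psi(Y)=(C_w,Y)-(Z_w,Y)$. We first show that
\begin{equation}\label{E:psi1}
\psi(F_iY)=0\quad\text{for all }i\text{ and }Y.
\end{equation}
The bouquet is a compact subset of the strip $|\Imag z|<1$. The mirror image of a large enough arch is disjoint from it, so $(C_w,F_iY)=0$. Also, $(Z_w,F_iY)=(K_iE_i\zeta_w,Y)=0$.

Next we show that
\begin{equation}\label{E:psi2}
\psi(A_u\sqcup\varnothing)=0\quad\text{for every word }u.
\end{equation}
Split $C_w$ along the line $\operatorname{Re}z=p+\frac12$, as in Lemma \ref{L:split}(1). Each circle is cut into three pieces. One lies on the left and contains the marked point, and two lie on the right. By Proposition \ref{P:pairing}(2), a term with a piece on the right pairs to zero with $A_u\sqcup\varnothing$. The remaining term has coefficient $1$ and consists of all the left pieces. These are nested arcs which pass over $p$ from left to right, and they can be straightened into arches without moving their marked points. So this term is $A_w\sqcup\varnothing$, and
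\[
(C_w,A_u\sqcup\varnothing)=(F_wv_\lambda,F_uv_\lambda)=(\zeta_w,F_uv_\lambda\otimes v_{\lambda^*}),
\]
where the last equality follows from \eqref{E:zeta}. This proves \eqref{E:psi2}.

Finally, \eqref{E:Fsplit} and \eqref{E:psi1} give
\[
\psi(A_u\sqcup F_iA_{u'})=-\chi(\alpha_i,\wt A_u)^{-1}\,\psi(F_iA_u\sqcup A_{u'}).
\]
By induction on the length of $u'$, starting from \eqref{E:psi2}, $\psi$ vanishes on all diagrams $A_u\sqcup A_{u'}$. These span $\HH_0$.
\end{proof}

The same construction for $V^*$ gives $\zeta_{w^{\op}}\in V_{\lambda^*}\otimes V_\lambda$ and $Z_{w^{\op}}$. Lemma \ref{L:key} and the next lemma hold for them as well.

\subsection{(Step II)-Replacing one bouquet}
\begin{lemma}\label{L:replace}
Let $X_1\sqcup C_w\sqcup X_3\in\HH(T)$ and $Y\in\HH(T')$, with $T\cap T'$ empty. If the centre of this bouquet is not in $T'$, then
\[
(X_1\sqcup C_w\sqcup X_3,Y)=(X_1\sqcup Z_w\sqcup X_3,Y).
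\]
\end{lemma}
\begin{proof}
By Lemma \ref{L:split}(1), we may assume that $Y=Y_1\sqcup Y_2\sqcup Y_3$ is split by the same two vertical lines. Neither puncture of the bouquet lies in $T'$, so $Y_2$ has no tips. Now apply Proposition \ref{P:pairing}(2) and Lemma \ref{L:key}.
\end{proof}

\subsection{(Step III)-Following the knot}\label{StepIII}
The bouquets of $\FF_n^w$ correspond to the cups of $T(\beta)$, and those of $G$ to its caps. Walk along $T(\beta)$ from its top end, which is at position $1$. We go down odd strands and up even strands. So we meet cups and caps alternately, and we enter each one at the centre of its bouquet and leave at the tip. Since $T(\beta)$ is connected, we meet all $2n$ of them.

Let $X_s$ and $Y_s$ be obtained from $\FF_n^w$ and $G$ by replacing the first $s$ bouquets on this walk by $Z_w$ or $Z_{w^{\op}}$. The only tips of $X_s$ and $Y_s$ are those of the bouquets not yet replaced. We claim that
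\[
(\beta X_s,Y_s)=(\beta X_{s+1},Y_{s+1})\qquad\text{for }0\le s<2n.
\]

Suppose that bouquet number $s+1$ belongs to a cup. The strand of $\beta$ which starts at its centre ends at position $1$ if $s=0$, and at the tip of bouquet number $s$ otherwise. In both cases, this end is not a tip of $Y_s$. Hence the centre is not a tip of $\beta^\dagger Y_s$, and Lemma \ref{L:replace} applies to $(X_s,\beta^\dagger Y_s)=(\beta X_s,Y_s)$.

Suppose that bouquet number $s+1$ belongs to a cap. The strand which ends at its centre starts at the tip of bouquet number $s$, which has been replaced. Hence the centre is not a tip of $\beta X_s$, and Lemma \ref{L:replace} applies to $(Y_s,\beta X_s)=(\beta X_s,Y_s)$.

This proves the claim. The elements $X_{2n}$ and $Y_{2n}$ lie in $\HH_0$, so Propositions \ref{P:ident} and \ref{P:action} give
\begin{equation}\label{E:alg}
\langle\beta\FF_n^w,\GG_n^w\rangle=
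\Big(\varphi(\beta)\big(\zeta_w^{\otimes n}\otimes v_\lambda\big),\ v_\lambda\otimes\zeta_{w^{\op}}^{\otimes n}\Big).
\end{equation}

\subsection{(Step IV)-The caps}
The vector $\zeta_{w^{\op}}$ has weight $0$ and is killed by all $E_i$ and $F_i$. By \eqref{E:adj} and the symmetry of the form, $(\,\cdot\,,\zeta_{w^{\op}})$ is a morphism $V^*\otimes V\to\kk$. It is non-zero because the form is non-degenerate. The space of such morphisms is isomorphic to $\operatorname{End}(V^*)=\kk$. Hence
\[
(\,\cdot\,,\zeta_{w^{\op}})=a'\ev\quad\text{for some }a'\in\kk^\times.
\]
We substitute this and $\zeta_w=a\coev(1)$ in \eqref{E:alg}. By \eqref{E:tau} and $(v_\lambda,v_\lambda)=1$, we obtain
\begin{equation}\label{E:aa}
\langle\beta\FF_n^w,\GG_n^w\rangle=(aa')^n\,\tau_V(\beta).
\end{equation}

\subsection{(Step V)-The normalisation}
For the trivial braid, $\tau_V=1$ by the zigzag identity. Taking $n=1$ in \eqref{E:alg} and \eqref{E:aa}, and using \eqref{E:zeta} for $w^{\op}$, we get
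\[
aa'=(\zeta_w\otimes v_\lambda,\ v_\lambda\otimes\zeta_{w^{\op}})=(\zeta_w,\ v_\lambda\otimes F_{i_1}\cdots F_{i_m}v_{\lambda^*}).
\]
Since $(\zeta_w,F_i(x\otimes y))=0$, one has
\[
(\zeta_w,x\otimes F_iy)=-\chi(\alpha_i,\wt x)^{-1}(\zeta_w,F_ix\otimes y).
\]
Put $\eta=\prod_{k=1}^m\chi(\alpha_{i_k},\lambda-\alpha_{i_1}-\dots-\alpha_{i_{k-1}})$. Applying the last identity $m$ times gives
\[
aa'=(-1)^m\eta^{-1}(\zeta_w,F_wv_\lambda\otimes v_{\lambda^*})=(-1)^m\eta^{-1}(F_wv_\lambda,F_wv_\lambda).
\]
On the other hand, $m$ applications of \eqref{E:adj} give
\[
(F_wv_\lambda,F_wv_\lambda)=\eta\,(E_{i_1}\cdots E_{i_m}F_wv_\lambda,v_\lambda)=(-1)^m\eta\,\kappa_w .
\]
So $\kappa_w=aa'\neq0$. Together with \eqref{E:aa}, this proves Theorem \ref{T:model}.\qed

\begin{example}
Let $m=n=1$ and $\beta=1$. The two circles meet in two points. The upper one has sign $-1$, and its path passes above the first puncture. The lower one has sign $+1$, and its path passes below. The pairing is $\chi(\alpha_{i_1},\lambda)^{-1}-\chi(\alpha_{i_1},\lambda)$, in agreement with \eqref{E:kappa}.
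\end{example}

\subsection{Proof of the intersection formulas}
\begin{proof}[Proof of Theorem \ref{T:main}]
Theorem \ref{T:model} for the trivial braid gives $\langle\FF_n^w,\GG_n^w\rangle=\kappa_w^{\,n}$. So the quotient of the two pairings is $\tau_V(\beta)$. By Theorem \ref{T:RT}, it remains to compute $\Theta=\tau_V(\sigma_1^{-2})$.

Represent $\sigma_1^{-2}\in B_3$ by an isotopy which rotates a disc containing $C_w$ rigidly through the angle $-2\pi$. The disc contains two punctures and $m$ marked points. Their charges $\mu_a$ add up to $0$, and each pair of them has $n_{ab}=-2$. So $\sigma_1^{-2}$ multiplies $\FF_1^w$ by
\[
\prod_{a<b}\chi(\mu_a,\mu_b)^{-2}=\prod_a\chi(\mu_a,\mu_a).
\]
By Theorem \ref{T:model}, this scalar is $\Theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:g}]
Let $s_{j_l}\cdots s_{j_1}$ be a reduced expression of the longest element. The roots $\gamma_k=s_{j_1}\cdots s_{j_{k-1}}\alpha_{j_k}$ run once through the positive roots. Put $a_k=(\lambda,\gamma_k^\vee)$. Let $w$ consist of $a_1$ letters $j_1$, then $a_2$ letters $j_2$, and so on.

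Put $y_0=v_\lambda$ and $y_k=F_{j_k}^{a_k}y_{k-1}$. Suppose that $y_{k-1}$ is non-zero of weight $s_{j_{k-1}}\cdots s_{j_1}\lambda$. It is killed by $E_{j_k}$, since $\lambda+\gamma_k$ is not a weight of $V_\lambda$. With $\gamma=\gamma_k$, relation \eqref{E:rel} gives
\[
E_{j_k}F_{j_k}^ty_{k-1}=(q_\gamma-q_\gamma^{-1})\,[t]_\gamma\,[a_k-t+1]_\gamma\ F_{j_k}^{t-1}y_{k-1}.
\]
Hence $E_{j_k}^{a_k}y_k=(q_\gamma-q_\gamma^{-1})^{a_k}([a_k]_\gamma!)^2\,y_{k-1}$, and $y_k$ is non-zero of weight $s_{j_k}\cdots s_{j_1}\lambda$. By induction, $w$ is a lowering word and
\[
\kappa_w=\prod_{\alpha>0}(q_\alpha^{-1}-q_\alpha)^{a_\alpha}([a_\alpha]_\alpha!)^2 .
\]
Finally, $(\alpha_i,\alpha_i)=(2\rho,\alpha_i)$ and $\sum_k\alpha_{i_k}=\lambda+\lambda^*$. Therefore $\Theta=q^{2(\lambda,\lambda+2\rho)}$.
\end{proof}

\section{Non-specialised coefficients and coloured links}\label{S:links}

\subsection{Topological model with non-specialised coefficients}
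The Lagrangians depend only on $n$ and on the word $w$, and Sections \ref{S:conf} and \ref{S:pair} do not involve any module. We can therefore grade their intersections universally.

Let $w=(i_1,\dots,i_m)$ be any word. Take the free abelian group on symbols $\lambda$ and $\alpha_i$, and put $\lambda^*=\sum_k\alpha_{i_k}-\lambda$. Let the values $\chi(\alpha_i,\alpha_j)=q_{ij}=q_{ji}$, $\chi(\alpha_i,\lambda)=x_i$ and $\chi(\lambda,\lambda)=t$ be indeterminates. We obtain
\[
\Omega_w(\beta):=\langle\beta\FF_n^w,\GG_n^w\rangle\in\Z[q_{ij}^{\pm1},x_i^{\pm1},t^{\pm1}].
\]
Specialising the coefficients commutes with the sum in Definition \ref{D:pairing}. So Theorem \ref{T:main} has the following consequence.

\begin{corollary}
Let the knot $L$ be the closure of $T(\beta)$. For every quantum group of diagonal type, and every finite dimensional simple module $V$ which has $w$ as a lowering word, $\Omega_w(\beta)$ specialises to $\kappa_w^{\,n}\,\Theta^{\wri(\beta)/2}J_V(L)$.
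\end{corollary}

For example, take rank one and $m=N-1$, and set $q_{11}=q^2$, $x_1=q^{s}$, $t=q^{s^2/2}$. For generic $q$ and $s=N-1$ we recover $J_N(L,q)$. For $q=e^{\pi\sqrt{-1}/N}$ and $s\in\C\setminus\Z$ we recover the $N^{th}$ coloured Alexander invariant. That these two invariants come from one pairing was first shown in \cite{A2}.

\subsection{Coloured links}
Now let $T(\beta)$ have any number of components. By Lemma \ref{L:bridge}, every link arises as the closure of such a tangle. Colour each component by a finite dimensional simple module, and choose a lowering word for each colour.

Formula \eqref{E:tau}, with the appropriate module at each cup and cap, defines a scalar $\tau(\beta)$. In a ribbon category, the Reshetikhin--Turaev invariant of the closure, with the blackboard framing, is $\tau(\beta)$ times the quantum dimension of the colour of the open component.

Let $w_1,\dots,w_n$ be the words at the cups and $w'_1,\dots,w'_n$ the words at the caps. Put
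\[
\FF=C_{w_1}\sqcup\dots\sqcup C_{w_n}\sqcup\varnothing,\qquad
\GG=\overline{\varnothing\sqcup C_{(w'_1)^{\op}}\sqcup\dots\sqcup C_{(w'_n)^{\op}}}.
\]
Choose one cup on each closed component. Let $\FF^\flat$ be obtained from $\FF$ by replacing the bouquets $C_{w_j}$ of these cups by $Z_{w_j}$. Each $Z_{w_j}$ is a combination of nested arches which depends only on the colour and its lowering word.

\begin{theorem}[Topological model for coloured links]\label{T:links}
In any rank,
\[
\langle\beta\FF^\flat,\GG\rangle=\kappa_{w_1}\cdots\kappa_{w_n}\ \tau(\beta).
\]
In rank one, the same formula holds with $\FF$ in place of $\FF^\flat$. In particular, the coloured Jones polynomial of a link with arbitrary colours is given by a single intersection of two embedded Lagrangians.
\end{theorem}
\begin{proof}
We apply Step III to each component. On a closed component the walk starts at the even foot of the chosen cup, which is no longer a tip. So all the bouquets can again be replaced in turn. Each component has as many cups as caps, and Steps IV and V give one factor $\kappa_{w_j}$ for each cup.

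Now suppose that $|I|=1$. It suffices to choose $Z_w$ so that Lemma \ref{L:key} holds for all $Y\in\HH(\{p\})$, where $p$ is the centre. Lemma \ref{L:replace} then needs no assumption on the centre, and gives $\langle\beta\FF,\GG\rangle=\langle\beta\FF^\flat,\GG\rangle$.

Write $A_k$ for the diagram with $k$ nested arches. Splitting the bouquet as in Step I gives
\[
C_w=\sum_{k=0}^mA_k\sqcup B_k,\qquad B_k\in\HH(\{p'\}).
\]
Since the vectors $F^kv_\lambda$, $0\le k\le m$, form a basis of $V_\lambda$, we can choose
\[
Z_w=\sum_{k=0}^mA_k\sqcup B'_k,\qquad B'_k\in\HH_0 .
\]
The $A_k$ have distinct weights, and $(A_k,A_k)\neq0$ by non-degeneracy. So Lemma \ref{L:key}, applied to $A_k\sqcup Y_2$, gives $(B_k,Y_2)=(B'_k,Y_2)$ for all $Y_2\in\HH_0$. Hence $C_w$ and $Z_w$ pair equally with $Y_1\sqcup Y_2$ for all $Y_1\in\HH(\{p\})$ and $Y_2\in\HH_0$. These elements span, by Lemma \ref{L:split}(1).
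\end{proof}

\begin{remark}\label{R:fail}
In higher rank one cannot always use $\FF$ in place of $\FF^\flat$. Take the vector representation of $U_q(sl(3))$, with $w=(1,2)$ and $\kappa_w=(q-q^{-1})^2$. Let $\beta=\sigma_1\sigma_2\sigma_1$. The closure of $T(\beta)$ is the two-component unlink, so $\tau(\beta)$ is a monomial times $[3]$.

The bouquet of $\beta\FF$ has centre $3$ and tip $2$, and that of $\GG$ has centre $2$ and tip $3$. There are four intersection configurations, according to whether each particle passes above or below these two punctures. Up to a common signed monomial, they contribute $q^{-4}$, $-1$, $-1$ and $q^4$. Their sum is $\kappa_w([3]+1)$ rather than $\kappa_w[3]$. Thus the assumption on the centre in Lemma \ref{L:replace} cannot be dropped.
\end{remark}

\end{document}
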